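# Instantaneous formation and quantization of gradient singularities in a semilinear parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fila and Lankeit constructed bounded solutions of a semilinear heat equation that keep an interior gradient singularity for all time. Their data are radial, monotone, and already agree with a singular steady state to high order. We show that this singularity is universal. For $u_t=\Delta u-|u|^{q-1}u|\nabla u|^p$ with $p>2$, $q\ge1$, $n\ge2$, we classify the behaviour at the origin of all continuous solutions with $u(0,t)=0$, without symmetry or sign assumptions. At each time, either the gradient is bounded near the origin, or the solution is asymptotic to one of two explicit cusps $\pm U$. Nontrivial nonnegative data, even smooth ones, develop the cusp instantly. In a ball, we prove convergence to $U$ for all compatible continuous data, with the exact rate and profile.

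## 1. Introduction

Throughout, $n\ge2$, $r=|x|$ and $\dot\Omega=\Omega\setminus\{0\}$.

### Previous results

Fila and Lankeit [FL] studied the problem
$$
v_t=\Delta v+vv_r^3\ \text{ in }\dot B_R\times(0,\infty),\qquad v(0,t)=0,\qquad v=v^*\text{ on }\partial B_R,\qquad v(\cdot,0)=v_0, \tag{FL}
$$
where $v^*=-(9n-15)^{1/3}r^{1/3}$ is a steady state. Put $\nu=\frac16\sqrt{36n^2-96n+61}$ and $\gamma=n-\frac32+\nu$. They assume that $R^2<\frac38(3n-5)(2n-3)^3$ and that $v_0\in C^2(\overline B_R\setminus\{0\})$ is radial, with
$$
v_0\le v^*,\qquad v_0(R)=v^*(R),\qquad v_0-v^*=O(r^\gamma),\qquad -Cr^{-2/3}\le v_{0r}\le0 .
$$
They prove the following.

- There is a global solution, unique among those with $v_r\le 0$, and it keeps the singularity: $v-v^*=O(r^\gamma)$ for all $t>0$.
- If $n\ge3$, it is a weak solution across the origin.
- It converges to $v^*$. Their proof gives every exponential rate below $(j'/R)^2$, where $j'$ is the first positive zero of the derivative of the Bessel function $J_\nu$.

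I know of no later improvement of these results. Related work treats interior gradient blow-up in one dimension [AF, FL2] and constructs examples of moving gradient singularities for the evolutionary $p$-Laplace equation [LT].

The restriction on $R$ can be removed by scaling. The essential restriction in [FL] is that the singularity is built into the data.

### New results

For radially nonincreasing $v$, the equation in (FL) is the case $(p,q)=(3,1)$, $u=-v$, of
$$
\mathcal Pu:=u_t-\Delta u+F(u,\nabla u)=0,\qquad F(s,\xi)=|s|^{q-1}s\,|\xi|^p . \tag{1}
$$
We treat all $p>2$ and $q\ge1$. Set
$$
m=p+q-1,\qquad \beta=\frac{p-2}{m}\in(0,1),\qquad \mu=\beta(n-2+\beta),\qquad \alpha=(\mu\beta^{-p})^{1/m}.
$$
Then $U=\alpha r^\beta$ satisfies $\Delta U=\mu r^{-2}U=F(U,\nabla U)$. Set also
$$
\gamma_0=\tfrac12\big(p(n-2+\beta)-n+2\big),\qquad \nu=\sqrt{\gamma_0^2+q\mu},\qquad \gamma=\gamma_0+\nu .
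$$
We will see that $\gamma>\beta$. For $(p,q)=(3,1)$ we have $U=-v^*$, and $\nu,\gamma$ take the values above.

Let $\Omega\ni0$ be a domain and $I$ an open interval. A *pinned solution* is a function $u\in C(\Omega\times I)\cap C^{2,1}(\dot\Omega\times I)$ that solves (1) in $\dot\Omega\times I$ and has $u(0,t)=0$.

Let $I_\pm$ be the open set of $t\in I$ such that $\pm u>0$ on $\dot B_\rho\times(t-\rho^2,t+\rho^2)$ for some $\rho>0$. Let $I_0=I\setminus(I_+\cup I_-)$.

**Theorem 1 (classification).** *Let $u$ be any pinned solution.*

*(a) Uniformly for $t$ in compact subsets of $I_\pm$, as $x\to0$,*
$$
u=\pm U+O(r^\gamma),\qquad \nabla u=\pm\nabla U+O(r^{\gamma-1}).
$$

*(b) Uniformly for $t$ in compact subsets of $I_0$, we have $u=O(r)$ and $\nabla u=O(1)$ as $x\to 0$. On the interior of $I_0$, $u$ is a classical solution across $x=0$.*

*(c) $u$ is a weak solution in $\Omega\times I$. That is, $\nabla u\in L^2_{\rm loc}$, $F(u,\nabla u)\in L^1_{\rm loc}$, and (1) holds in distributions.*

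In particular, $\lim_{x\to0}u(x,t)/U(x)$ exists at every time and belongs to $\{-1,0,1\}$.

Now let $\Omega$ be smooth and bounded, and assume only that
$$
u_0\in C(\overline\Omega),\qquad u_0(0)=0,\qquad g:=u_0|_{\partial\Omega}\ge0. \tag{2}
$$
As for superquadratic Hamilton–Jacobi equations [BD, PS], the outer boundary condition must in general be relaxed; see Proposition 5(a). We call $z\in C(\Omega\times[s,T])\cap C^{2,1}(\dot\Omega\times(s,T])$ an *admissible subsolution* if $\mathcal Pz\le0$, $z(0,t)\le0$, and $\limsup z\le g$ at every point of $\partial\Omega\times[s,T]$.

**Theorem 2 (existence and instantaneous singularity).** *Assume (2). There is exactly one $u\in C(\Omega\times[0,\infty))$ with the following two properties.*

- *It is a pinned solution for $t>0$, with $u(\cdot,0)=u_0$ and $\limsup u\le g$ on $\partial\Omega\times[0,\infty)$.*
- *(Maximality.) If $z$ is an admissible subsolution on $[s,T]\subset[0,\infty)$ and $z(\cdot,s)\le u(\cdot,s)$, then $z\le u$.*

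*This solution is bounded. Moreover:*

*(a) If $u_0\ge0$ and $u_0\not\equiv0$, then $I_+=(0,\infty)$.*

*(b) Every pinned solution in $C(\overline\Omega\times[0,T])$ with initial and boundary values $u_0,g$ equals $u$. If $u_0\ge U$ and $g=U|_{\partial\Omega}$, then $u$ is such a solution for every $T$.*

*(c) If $\Omega=B_R$ and $u_0$ is radial and nondecreasing in $r$, then so is $u(\cdot,t)$.*

**Theorem 3 (global attraction with the exact rate).** *Assume (2), with $\Omega=B_R$ and $g=U(R)$. Let $j$ be the first positive zero of $J_\nu$, and put*
$$
\lambda=j^2/R^2,\qquad \psi=r^{\gamma_0}J_\nu(jr/R).
$$
*There are $T_*=T_*(n,p,q)$ and $C=C(n,p,q,R)$, independent of $u_0$, such that*
$$
|u-U|\le Ce^{-\lambda t}\psi\qquad\text{for }t\ge T_*R^2 .
$$
*As $t\to\infty$, $e^{\lambda t}(u-U)/\psi$ converges uniformly in $\dot B_R$ to a constant $c(u_0)$. If $\pm(u_0-U)\ge0$ and $u_0\not\equiv U$, then $\pm c(u_0)>0$.*

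Since $\psi\asymp r^\gamma(R-r)$, both the rate $\lambda$ and the exponent $\gamma$ in Theorem 1 are optimal. Note that $j>j'$.

For the original equation we obtain the following.

**Corollary 4.** *Let $n\ge2$ and $R>0$ be arbitrary.*

*(a) Let $v_0$ be continuous, radial and nonincreasing, with $v_0(0)=0$ and $v_0(R)=v^*(R)$. Then (FL), with the relaxed outer boundary condition, has a global solution such that*
$$
v=v^*+O(r^\gamma),\qquad v_r=v^*_r+O(r^{\gamma-1})\qquad\text{for every }t>0.
$$
*It is a weak solution in $B_R$, also for $n=2$. It attains the outer boundary value for $t\ge T_*R^2$, and $-v$ converges as in Theorem 3.*

*(b) If also $v_0\le v^*$, the outer boundary value is attained for all $t$. Then $v$ is the only solution of (FL) in $C(\overline B_R\times[0,\infty))\cap C^{2,1}(\dot B_R\times(0,\infty))$, with no symmetry or monotonicity required.*

*(c) Every continuous function that vanishes at $x=0$, and is a negative classical solution of $v_t=\Delta v+vv_r^3$ for $x\ne0$, satisfies $v=v^*+O(r^\gamma)$.*

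For non-monotone data, our existence results concern the autonomous equation (1), not (FL). The last result explains the role of the hypotheses.

**Proposition 5.**

*(a) Let $\Omega=B_R$ and $g\equiv A>0$. There is $\delta>0$ such that $u_0\le A/4$ on $B_{R-\delta}$ implies $u(\cdot,\delta)\le3A/4$ on $B_R$. So the outer boundary value can be lost.*

*(b) Let $u_0\ge U$ and $g=U|_{\partial\Omega}$. For each $\tau\ge0$ there is a weak solution in $C(\overline\Omega\times[0,\infty))$ with data $u_0,g$ that equals $u$ for $t\le\tau$ and is positive and classical in all of $\Omega$ for $t>\tau$.*

*(c) If $0\le p\le2$, no pinned solution is positive in a punctured cylinder.*

By (b), the data of [FL] admit a continuum of weak solutions, one of which is classical for all $t>0$. Together with Theorem 2(a), this shows that the lack of smoothing is caused by the condition $u(0,t)=0$, not by the roughness of the data.

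The linearization at $U$ and its Bessel modes come from [FL]. Lemma 7 uses Bernstein's method. Truncating the nonlinearity is a standard device for superquadratic Hamilton–Jacobi equations. For sign-changing solutions we use Caffarelli's monotonicity formula. Linear $W^{2,1}_s$ and Schauder theory [LSU] and the strong maximum principle are used freely.

## 2. Tools

Write $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t]$ and $Q_\rho=Q_\rho(0,0)$. The *axis* is the set $\{x=0\}$. Equation (1) is invariant under $u\mapsto-u$ and under the rescaling
$$
u\mapsto\rho^{-\beta}u(\rho x,t_0+\rho^2t),
$$
which fixes $U$.

A *truncation* is a smooth function $\Theta$ with $\Theta(0)=0$ and $0\le\Theta'\le1$. The identity is allowed. Put $\mathcal P_\Theta u=u_t-\Delta u+\Theta(F(u,\nabla u))$.

**Lemma 6 (comparison).** *Let $D$ be bounded and relatively open in $\mathbb R^n\times(-\infty,T]$, and let $\delta\ge0$. Suppose $z,w\in C^{2,1}(D)$ satisfy $\mathcal P_\Theta z\le0\le\mathcal P_\Theta w$, and $\limsup(z-w)\le\delta$ at every point of $\overline D\setminus D$. Then $z\le w+\delta$ in $D$.*

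*Proof.* We may assume $t>0$ on $D$. If the claim fails, then for small $\varepsilon>0$ the function $z-w-\varepsilon t$ has a maximum larger than $\delta$ at a point of $D$. There $z>w$, $\nabla z=\nabla w$, $\Delta z\le\Delta w$ and $z_t\ge w_t+\varepsilon$. Since $F$ is nondecreasing in its first argument, $\mathcal P_\Theta z-\mathcal P_\Theta w\ge\varepsilon$, a contradiction. ∎

**Lemma 7 (gradient bound).** *If $\mathcal P_\Theta u=0$ classically near $\overline{Q_\rho(x_0,t_0)}$, then*
$$
|\nabla u(x_0,t_0)|\le C(n,p)\,\rho^{-1}\sup_{Q_\rho(x_0,t_0)}|u|.
$$

*Proof.* The first derivatives of $F$ are locally Hölder continuous, so Schauder theory allows us to differentiate the equation. Put
$$
P=|\nabla u|^2,\qquad \Lambda=\Theta'(F)|u|^{q-1}|\nabla u|^{p-2}\ge0,\qquad \mathcal M=\partial_t-\Delta+p\Lambda u\nabla u\cdot\nabla .
$$
Using $u\,\Theta(F)\ge0$, we get
$$
\mathcal MP=-2|D^2u|^2-2q\Lambda P^2,\qquad \mathcal M(u^2)\le-2P+2p\Lambda u^2P .
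$$
Take a cutoff $0\le\zeta\le1$ that equals $1$ at $(x_0,t_0)$, vanishes near the parabolic boundary, and satisfies $|\nabla\zeta|^2+|\Delta\zeta|+|\zeta_t|\le C\rho^{-2}$. Young's inequality gives
$$
2|\nabla\zeta^2\cdot\nabla P|\le2\zeta^2|D^2u|^2+8|\nabla\zeta|^2P,
$$
$$
p\Lambda P\,|u\nabla u\cdot\nabla\zeta^2|\le\Lambda\zeta^2P^2+p^2\Lambda u^2|\nabla\zeta|^2P .
$$
Hence $\mathcal M(\zeta^2P)\le-\Lambda\zeta^2P^2+C_\rho(P+\Lambda u^2P)$, with $C_\rho=C(n,p)\rho^{-2}$. So $Z=\zeta^2P+C_\rho u^2$ satisfies
$$
\mathcal MZ\le-C_\rho P-\Lambda P\big(\zeta^2P-(2p+1)C_\rho u^2\big).
$$
At a maximum of $Z$ off the parabolic boundary, $\mathcal MZ\ge0$. This forces $\zeta^2P\le(2p+1)C_\rho u^2$ there. In all cases, $Z\le(2p+2)C_\rho\sup u^2$. ∎

We use three kinds of barriers. The first are multiples of $U$. For $h=h(r,t)>0$, direct computation gives
$$
\mathcal P(Uh)=\frac U{r^2}\Big[r^2h_t-r^2h_{rr}-(n-1+2\beta)rh_r-\mu h+\mu h^q\big|h+\beta^{-1}rh_r\big|^p\Big]. \tag{3}
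$$

The second kind creates the cusp. Put $\varepsilon_0=2^{-1/m}\alpha$, so that $\varepsilon_0^m\beta^p=\mu/2$. For $0<\varepsilon\le\varepsilon_0$ let
$$
\phi=\varepsilon\big(r^\beta-\tfrac\mu2(t_1-t)^+\big). \tag{4}
$$
For $0<r<1$ and $t\neq t_1$,
$$
\mathcal P\phi\le\varepsilon\big(\tfrac\mu2-\mu r^{\beta-2}+\varepsilon^m\beta^pr^{\beta-2}\big)\le0 .
$$
Put $r_0=\min\{1/2,(\mu/8)^{1/\beta}\}$.

**Lemma 8.** *Let $u$ be a pinned solution near $\overline{Q_1}$ and let $0<\varepsilon\le\varepsilon_0$. Suppose that $u\ge-\varepsilon\mu/8$ in $Q_1$ and $u\ge\varepsilon$ in $Q_1\cap\{r\ge r_0\}$. Then $u\ge\varepsilon r^\beta$ in $B_1\times[-\frac12,0]$.*

*Proof.* Take $t_1=-\frac12$ in (4). Then $\phi\le\varepsilon$ everywhere, $\phi\le0$ on the axis, and $\phi(\cdot,-1)\le-\varepsilon\mu/8$ for $r\le r_0$. Apply Lemma 6 in $\dot B_1$, first for $t\le t_1$ and then for $t\ge t_1$. ∎

The third kind is based on the linearization at $U$,
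$$
\mathcal Lw=\Delta w-\frac{p\mu}{\beta r}w_r-\frac{q\mu}{r^2}w .
$$
We have $\mathcal Lr^s=\Pi(s)r^{s-2}$, where $\Pi(s)=(s-\gamma_0)^2-\nu^2$. Since $\Pi(\beta)=-m\mu<0$, it follows that
$$
\kappa:=\gamma-\beta>0,\qquad \Pi(\gamma)=0,\qquad \Pi(\gamma+\kappa)>0 .
$$
Let $\psi,\lambda$ be as in Theorem 3 with $R=1$. Bessel's equation gives $\mathcal L\psi=-\lambda\psi$. On $(0,1)$ we have $\psi\asymp r^\gamma(1-r)$ and $r|\psi_r|\le Cr^\gamma$. Define
$$
\chi=r^\gamma-r^{\gamma+\kappa},\qquad k=\kappa+1,\qquad b(t)=b_0\big((1-t)^+\big)^k,\qquad S=\chi+b(t)r^\beta .
$$
Then $S(\cdot,0)\ge b_0r^\beta$, whereas $S=\chi\le C\psi$ for $t\ge1$.

**Lemma 9.** *There are $b_0,\eta_0,K_0>0$, depending only on $n,p,q$, with the following property. If $a\in\mathbb R$ and $K_0a^2\le\eta\le\eta_0$, then*
$$
\pm\mathcal P\big(U+ae^{-\lambda t}\psi\pm\eta S\big)\ge0\qquad\text{in }\dot B_1\times(0,\infty).
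$$

*Proof.* We compute
$$
(\partial_t-\mathcal L)S=r^{\beta-2}\big[\Pi(\gamma+\kappa)r^{2\kappa}+m\mu b+b'r^2\big].
$$
For $r\le1$,
$$
|b'|r^2=kb_0^{1/k}\,b^{1-1/k}(r^{2k})^{1/k}\le kb_0^{1/k}(b+r^{2\kappa}).
$$
So for a small fixed $b_0\le1$ there is $c_0>0$ with
$$
(\partial_t-\mathcal L)S\ge c_0r^{\beta-2}(r^{2\kappa}+b).
$$

Let $w=ae^{-\lambda t}\psi\pm\eta S$. Then $|w|+r|\nabla w|\le C(|a|+\eta)r^\beta(r^\kappa+b)$. By homogeneity,
$$
F(U+w,\nabla U+\nabla w)=r^{\beta-2}F\big(\alpha+r^{-\beta}w,\ \alpha\beta x/r+r^{1-\beta}\nabla w\big).
$$
For small $|a|+\eta$, Taylor's formula therefore gives
$$
\big|\mathcal P(U+w)-(\partial_t-\mathcal L)w\big|\le C(a^2+\eta^2)r^{\beta-2}(r^{2\kappa}+b).
$$
Since $(\partial_t-\mathcal L)w=\pm\eta(\partial_t-\mathcal L)S$, it suffices to take $K_0$ large and $\eta_0$ small. ∎

## 3. Proof of Theorem 1

### 3.1. Upper bounds and part (c)

After rescaling, suppose that $u$ is defined near $\overline B_1\times[0,1]$ and $|u|\le M$ on this set. Let
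$$
D=\{0<r<\sqrt t,\ 0<t\le1\},\qquad h=Kt^{-\beta/2},
$$
where $\alpha K\ge M$ and $K^m\ge1+\beta/(2\mu)$. In $D$, the bracket in (3) is at least $h(\mu K^m-\mu-\beta/2)\ge0$. Also $Uh\ge M$ on $r=\sqrt t>0$, and $u\to0$ at the axis, including the vertex of $D$. Lemma 6, applied to $\pm u$, gives $|u(\cdot,1)|\le KU$.

Now apply Lemma 7 on $Q_{r/2}(x,t)$. For small $r$, locally uniformly in $t\in I$, we obtain
$$
|u|\le Cr^\beta,\qquad|\nabla u|\le Cr^{\beta-1},\qquad 0\le V:=|u|^{q-1}|\nabla u|^p\le Cr^{-2}. \tag{5}
$$
Thus $\nabla u\in L^2_{\rm loc}$ and $|F(u,\nabla u)|\le Cr^{\beta-2}\in L^1_{\rm loc}$. Cutting a test function off in $B_\varepsilon$ produces an error $O(\varepsilon^{n-2+\beta})$, which tends to $0$. This proves (c).

The equation can be written as $u_t-\Delta u+Vu=0$. We record two consequences.

First, $u^+$ and $u^-$ are subcaloric in all of $\Omega\times I$. Indeed, each is continuous and is subcaloric on its positivity set, which avoids the axis.

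Second, *positivity persists for a short time*. If $u(\cdot,t_0)>0$ on $\overline B_\rho\setminus\{0\}$, then $u>0$ on $\partial B_\rho\times[t_0,t_0+\tau]$ for some $\tau>0$. Lemma 6 and the strong maximum principle give $u>0$ on $\dot B_\rho\times[t_0,t_0+\tau]$.

### 3.2. Part (a)

By symmetry and compactness, it suffices to work near one time $t_0\in I_+$.

*Step 1: two-sided bounds.* Rescale so that $t_0=-\frac14$ and $u>0$ on $\overline{Q_1}$ off the axis. Lemma 8 applies with a small $\varepsilon$. Together with (5), it gives $cU\le u\le KU$ near $(0,t_0)$, where $0<c<1<K$.

*Step 2: the amplitude.* Rescale again so that these bounds hold on $\overline B_1\times[0,1]$ and $t_0=\frac12$. Fix $\theta\in(c,1)$. On the set $D$ of §3.1 put
$$
y=r/\sqrt t\in(0,1),\qquad h=\theta+(c-\theta)y^\delta\in[c,\theta].
$$
Each of $r^2h_t$, $rh_r$ and $r^2h_{rr}$ is $O(\delta)$ uniformly in $D$. The bracket in (3) therefore equals $\mu h(h^m-1)+O(\delta)$, which is negative for small $\delta>0$.

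We have $h=c$ on $y=1$, and both $u$ and $Uh$ tend to $0$ at the axis. Hence $u\ge Uh$ in $D$. In the same way, $u\le U\cdot(\theta+(K-\theta)y^\delta)$ for $\theta\in(1,K)$ and small $\delta$.

Let $r\to0$ and then $\theta\to1$. We find that $u/U\to1$ as $r\to0$, uniformly for $t$ near $t_0$.

*Step 3: the remainder.* On the parabolic boundary of $B_{1/2}\times(0,3]$ we have $S\ge c_1r^\beta$ for a fixed $c_1>0$. By Step 2 we can rescale so that $t_0=2$ and $|u-U|\le\eta_0c_1r^\beta$ on this cylinder. Lemma 9 with $a=0$ and Lemma 6 give $|u-U|\le\eta_0S$. In particular,
$$
|u-U|\le\eta_0r^\gamma\qquad\text{in }B_{1/2}\times[1,3].
$$
By (5) and the mean value theorem, $u-U$ solves a linear heat equation with drift $O(r^{-1})$ and potential $O(r^{-2})$. Scaled interior estimates on $Q_{r/2}(x,t)$ give $|\nabla(u-U)|\le Cr^{\gamma-1}$. This proves (a).

### 3.3. Part (b)

We use the following consequence of the local form of Caffarelli's monotonicity formula ([C]; see also [CPS, §3] and [EP]). Here $G$ is the heat kernel.

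> Let $h_+,h_-$ be continuous and subcaloric in $Q_1$, with $0\le h_\pm\le M$, $h_+h_-=0$ and $h_\pm(0,0)=0$. Then, for $0<\rho\le\rho_*(n)$,
> $$\prod_\pm\iint_{Q_\rho}|\nabla h_\pm|^2G(x,-t)\,dx\,dt\le C(n,M)\rho^4. \tag{6}$$

Let $J\subset I_0$ be compact, and put $M(\rho,t)=\sup_{Q_\rho(0,t)}|u|$. Fix $\rho_0$ so small that (5) holds uniformly on the cylinders $Q_{2\rho_0}(0,t)$, $t\in J$. We claim that
$$
M(\rho,t)\le C\rho\qquad(t\in J,\ 0<\rho\le\rho_0). \tag{7}
$$

*Step 1: blow-up.* Suppose instead that $M(s_i,t_i)/s_i\to\infty$, with $t_i\in J$ and $s_i\le\rho_0$. Let $\rho_i$ maximize $M(\rho,t_i)/\rho$ on $[s_i,\rho_0]$, and put $M_i=M(\rho_i,t_i)$. Then $M_i/\rho_i\to\infty$ and $\rho_i\to0$. The functions
$$
w_i(x,t)=M_i^{-1}u(\rho_ix,t_i+\rho_i^2t)
$$
satisfy
$$
\sup_{Q_1}|w_i|=1,\qquad \sup_{Q_L}|w_i|\le L\quad(1\le L\le\rho_0/\rho_i).
$$
They solve $\partial_tw_i-\Delta w_i+V_iw_i=0$ off the axis, with $0\le V_i\le Cr^{-2}$.

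By interior estimates, along a subsequence $w_i\to w$ and $\nabla w_i\to\nabla w$ locally uniformly in $(\mathbb R^n\setminus\{0\})\times(-\infty,0]$. The limit is a strong solution of an equation of the same form.

By bounded convergence, $w_i\to w$ in $L^1(Q_2)$. Since $|w_i|$ is subcaloric, $1\le C\|w_i\|_{L^1(Q_2)}$. Hence $w\not\equiv0$.

*Step 2: no time slice of $w$ with $t<0$ changes sign.* Apply (6) to $u^\pm(\rho_0x,t_i+\rho_0^2t)$ with $\rho=L\rho_i/\rho_0$. For each fixed $L$,
$$
\prod_\pm\iint_{Q_L}|\nabla w_i^\pm|^2G(x,-t)\,dx\,dt\le CL^4(\rho_i/M_i)^4\to0 .
$$
Suppose $w(\cdot,s)$ takes both signs for some $s<0$. Since $\mathbb R^n\setminus\{0\}$ is connected, $\nabla w(\cdot,s)$ is nonzero at some point where $w>0$ and at some point where $w<0$. For large $L$, both factors are then bounded away from zero as $i\to\infty$. This is a contradiction.

*Step 3: a sign propagates forward.* Suppose $w(\cdot,s)\ge0$. For $L^2>\max\{1,|s|\}$ and large $i$, the maximum principle for $w_i^-$ on $B_L\times[s,0]$ gives
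$$
w_i^-(x,t)\le e^{(t-s)\Delta}\big(\mathbf 1_{B_L}w_i^-(\cdot,s)\big)(x)+\frac{|x|^2+2n(t-s)}L .
$$
Let $i\to\infty$ and then $L\to\infty$. We obtain $w\ge0$ for $t\ge s$. The same argument applies to $-w$.

*Step 4: contradiction.* Letting $s\to-\infty$ in Steps 2 and 3 shows that $w$ has one sign, say $w\ge0$.

Suppose $w$ vanishes at a point $(x,s)$ with $x\ne0$. The strong maximum principle gives $w=0$ for $t\le s$, and Step 3 then gives $w\equiv0$. Hence $w>0$ off the axis, up to and including $t=0$.

By (5), $c_i:=M_i\rho_i^{-\beta}$ is bounded. Choose $\varepsilon_1>0$ such that $c_i\varepsilon_1\le\varepsilon_0$ for all $i$ and $w\ge2\varepsilon_1$ on $\overline{Q_1}\cap\{r\ge r_0\}$. Note also that
$$
\sup_{Q_1}w_i^-\le C\|w_i^-\|_{L^1(Q_2)}\to0 .
$$
The function $c_iw_i$ is a pinned solution of (1). For large $i$ it satisfies the hypotheses of Lemma 8 with $\varepsilon=c_i\varepsilon_1$. Thus $u>0$ on $\dot B_{\rho_i}\times[t_i-\rho_i^2/2,t_i]$. Since positivity persists for a short time, $t_i\in I_+$. This contradicts $t_i\in J$ and proves (7).

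Lemma 7 on $Q_{r/2}(x,t)\subset Q_{3r/2}(0,t)$ now gives $|\nabla u(x,t)|\le C$ for $t\in J$ and small $r$. On the interior of $I_0$, the term $F(u,\nabla u)$ is therefore locally bounded. By (c) and linear regularity theory, $u$ is classical across the axis there. ∎

## 4. Proof of Theorem 2

Uniqueness follows from maximality. For existence, make the following choices.

- Take $\varphi_i\in C^\infty(\overline\Omega)$ with $u_0<\varphi_i<u_0+1/i$.
- Take $r_i\downarrow0$ with $\varphi_i>0$ on $\overline B_{r_i}\subset\Omega$, and put $\Omega_i=\Omega\setminus\overline B_{r_i}$. Then $\varphi_i>0$ on $\partial\Omega_i$.
- Take a truncation $\Theta_i$ that is bounded above and satisfies $\Theta_i(s)=s$ for all $s\le i+\sup_{\Omega_i}F(iU,i\nabla U)$.

Put $C_i=\|\Delta\varphi_i\|_\infty+\|F(\varphi_i,\nabla\varphi_i)\|_\infty$. For every truncation, $\varphi_i+C_it$ is a supersolution and $\varphi_i-C_it$ is a subsolution.

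*Step 1: approximate solutions.* We construct $u_i\in C(\overline\Omega_i\times[0,\infty))$ that solves $\mathcal P_{\Theta_i}u_i=0$ classically in the interior and equals $\varphi_i$ on the parabolic boundary.

First replace $\Theta_i$ by a bounded truncation that agrees with it on $[-l,\infty)$. The nonlinearity is then bounded. Linear $W^{2,1}_s$ theory and Schauder's fixed point theorem give a solution on every finite time interval. It is classical in the interior and unique by Lemma 6.

By Lemma 6, this solution $\tilde u$ satisfies
$$
|\tilde u|\le\|\varphi_i\|_\infty,\qquad|\tilde u-\varphi_i|\le C_it,\qquad \underline h\le\tilde u\le\overline h .
$$
Here $\overline h\ge0$ is the caloric function with parabolic boundary values $\varphi_i^+$. The function $\underline h$ solves $\underline h_t-\Delta\underline h=-\sup\Theta_i$ with parabolic boundary values $\varphi_i$. Both equal $\varphi_i$ on the lateral boundary.

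These bounds do not depend on $l$. Lemma 7 and interior estimates allow us to let $l\to\infty$ along a subsequence. This gives $u_i$.

*Step 2: passage to the limit.* Given $\delta>0$, choose $K_\delta\ge1$ with $|u_0|\le\delta+K_\delta U$. By (3), $K_\delta U$ is a supersolution of (1) and $-K_\delta U$ is a subsolution. For $i\ge K_\delta$, the truncation does not affect them in $\Omega_i$.

Let $H$ be the caloric function in $\Omega\times(0,\infty)$ with parabolic boundary values $u_0^+$. For fixed $\delta,l$ and large $i$, Lemma 6 gives
$$
|u_i|\le2\delta+K_\delta U,\qquad|u_i-\varphi_l|\le1/l+C_lt,\qquad u_i\le H+o(1). \tag{8}
$$
By Lemma 7 and interior estimates, a subsequence converges in $C^{2,1}_{\rm loc}(\dot\Omega\times(0,\infty))$ to a bounded solution $u$ of (1).

The first two bounds in (8) show that $u$ extends continuously to $\Omega\times[0,\infty)$, with $u(0,t)=0$ and $u(\cdot,0)=u_0$. The third gives $u\le H$, so $\limsup u\le g$ on the lateral boundary.

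*Step 3: maximality.* Since $\Theta_i(s)\le s$, we have $\mathcal Pu_i\ge0$. Let $z$ be an admissible subsolution on $[s,T]$ with $z(\cdot,s)\le u(\cdot,s)$. Let $\delta_i$ be the larger of the maxima of $u^+$ and $z^+$ on $\{r=r_i,\ t\le T\}$. Then $\delta_i\to0$.

Lemma 6 gives first $u\le u_i+\delta_i$ on $\Omega_i\times[0,T]$, and then $z\le u_i+\delta_i$ on $\Omega_i\times[s,T]$. Letting $i\to\infty$ gives $z\le u$.

*Step 4: the remaining assertions.*

(a) Maximality with $z=0$ gives $u\ge0$. The strong maximum principle in the connected set $\dot\Omega$ gives $u>0$ there for $t>0$.

(b) A solution that attains the boundary values lies below $u$ by maximality, and above $u$ by Lemma 6. If $u_0\ge U$ and $g=U|_{\partial\Omega}$, then $U\le u\le H$, so $u$ attains $g$ continuously.

(c) Choose $\varphi_i$ radial and nondecreasing. By Lemma 6, $u_i$ is radial and $\varphi_i(r_i)\le u_i\le\varphi_i(R)$. Let $\varepsilon>0$, and suppose that
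$$
u_i(r,t)-u_i(r',t)-\varepsilon t
$$
has a positive maximum over $r_i\le r\le r'\le R$, $0\le t\le T$. At the maximum, $t>0$ and $r_i<r<r'<R$. So $u_i(\cdot,t)$ has a local maximum at radius $r$ and a local minimum at radius $r'$. The equation gives $\partial_tu_i(r,t)\le0\le\partial_tu_i(r',t)$, a contradiction. Hence $u_i$ and $u$ are nondecreasing in $r$. ∎

## 5. Proof of Theorem 3

By scaling, let $R=1$. Upper bounds for $u$ come from Lemma 6, and lower bounds come from maximality.

*Step 1: $u/U\to1$, uniformly in the data.* The functions $K_\pm(t)=(1\mp e^{-m\mu t})^{-1/m}$ solve $K'=\mu(K-K^{m+1})$. By (3),
$$
\mathcal P(K_\pm U)=\mu r^{-2}U\,(1-r^2)(K_\pm^{m+1}-K_\pm).
$$
So $K_+U$ is a supersolution and $K_-U$ is an admissible subsolution. Since $K_+(0+)=\infty$, we get $u\le K_+(t)U$.

Given $\delta>0$, the admissible subsolution $-K_+(t+\tau)U-\delta$ starts below $u_0$ if $\tau>0$ is small. Letting $\tau\to0$ and $\delta\to0$ gives $u\ge-K_+(t)U$.

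Define $t_1>1$ by $\varepsilon_0\big(1-\frac\mu2(t_1-1)\big)=-\alpha K_+(1)$. The function (4) with $\varepsilon=\varepsilon_0$ is an admissible subsolution on $[1,t_1]$ and starts below $u$. Hence $u(\cdot,t_1)\ge\varepsilon_0r^\beta=K_-(0)U$. It follows that
$$
K_-(t-t_1)U\le u\le K_+(t)U\qquad(t\ge t_1).
$$

*Step 2: convergence with weight $\psi$.* Let $0<\eta\le\eta_0$. By Step 1 there is $t_2$, independent of $u_0$, such that $|u(\cdot,t_2)-U|\le\eta b_0r^\beta$. Lemma 9 with $a=0$ gives
$$
|u-U|\le\eta\chi\le C\eta\psi\qquad(t\ge t_2+1).
$$
So $d(t):=\sup_{\dot B_1}|u(\cdot,t)-U|/\psi$ tends to $0$, uniformly in $u_0$.

*Step 3: two rules.* Let $w$ denote either $u-U$ or $U-u$. Lemma 9 with $\eta=K_0a^2$ gives the following rule, with a fixed constant $C_*$.

> **(R1)** If $K_0a^2\le\eta_0$ and $w(\cdot,s)\le a\psi$, then $w(\cdot,s+t)\le(ae^{-\lambda t}+C_*a^2)\psi$ for $t\ge1$.

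Fix $L$ with $Le^{-\lambda}\psi\ge\chi+\psi$, and put
$$
E=\{x\in\dot B_1:\ L\psi\ge S(\cdot,0)\}.
$$
This is a compact subset of $\dot B_1$, because $S(\cdot,0)\ge b_0r^\beta$.

> **(R2)** Let $K_0(a-L\eta)^2\le\eta\le\eta_0$. Suppose $w(\cdot,s)\le a\psi$ in $B_1$ and $w(\cdot,s)\le(a-L\eta)\psi$ on $E$. Then $w(\cdot,s+1)\le(ae^{-\lambda}-\eta)\psi$.

Indeed, the hypotheses give $w(\cdot,s)\le(a-L\eta)\psi+\eta S(\cdot,0)$ throughout $B_1$. Lemma 9 then gives
$$
w(\cdot,s+1)\le(a-L\eta)e^{-\lambda}\psi+\eta\chi\le(ae^{-\lambda}-\eta)\psi .
$$

*Step 4: the rate.* By Step 2 and (R1), there are $T_*$ and $\vartheta<1$, independent of $u_0$, such that $K_0d(s)^2\le\eta_0$ and
$$
d(s+1)\le e^{-\lambda}d(s)\big(1+C_*e^\lambda d(s)\big)\le\vartheta\, d(s)\qquad(s\ge T_*).
$$
So $d$ decays geometrically, and the product $\prod_{l\ge0}(1+C_*e^\lambda d(s+l))$ is uniformly bounded. Iterating the first inequality gives $d(t)\le Ce^{-\lambda t}$ for $t\ge T_*$.

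*Step 5: the profile.* Let $\overline a(t)$ and $\underline a(t)$ be the supremum and infimum of $e^{\lambda t}(u-U)/\psi$ over $\dot B_1$. They are bounded for $t\ge T_*$. By (R1),
$$
\overline a(s+t)\le\overline a(s)+Ce^{-\lambda s}\qquad(1\le t\le2).
$$
Summing over successive steps extends this to all $t\ge1$, with a larger $C$. Hence $\overline a(t)$ has a limit $\overline a_\infty$. Likewise $\underline a(t)\to\underline a_\infty$.

Suppose $\underline a_\infty<\overline a_\infty$. By Lemma 7 and interior estimates, along a sequence of integers $l\to\infty$ the functions $e^{\lambda l}(u-U)(x,l+t)$ converge locally uniformly in $\dot B_1\times\mathbb R$ to a solution $z$ of $z_t=\mathcal Lz$. It satisfies
$$
\underline a_\infty e^{-\lambda t}\psi\le z\le\overline a_\infty e^{-\lambda t}\psi .
$$
At $t=-1$, $z$ differs from at least one of these two bounds. Say it differs from the upper one; the other case is symmetric. The strong maximum principle gives $\varepsilon>0$ with $z(\cdot,0)\le(\overline a_\infty-2L\varepsilon)\psi$ on $E$.

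For large $l$ in the sequence, (R2) therefore applies to $w=u-U$ with
$$
s=l,\qquad a=e^{-\lambda l}\,\overline a(l),\qquad\eta=\varepsilon e^{-\lambda l}.
$$
It gives $\overline a(l+1)\le\overline a(l)-\varepsilon e^\lambda$, which contradicts the convergence of $\overline a$. Hence $\underline a_\infty=\overline a_\infty=:c(u_0)$.

*Step 6: the sign of $c(u_0)$.* Let $u_0\ge U$ and $u_0\not\equiv U$. Then $u\ge U$, and $u(\cdot,1)>U$ in $\dot B_1$ by the strong maximum principle. Rule (R2), with $w=U-u$, $a=0$ and small $\eta>0$, gives $u(\cdot,2)-U\ge\eta\psi$.

By (R1), $u(\cdot,l)-U\ge a_l\psi$ for integers $l\ge2$, where
$$
a_2=\eta,\qquad a_{l+1}=e^{-\lambda}a_l(1-C_*e^\lambda a_l).
$$
For small $\eta$, the $a_l$ are positive and summable. So $e^{\lambda l}a_l$ has a positive limit, and $c(u_0)>0$. The case $u_0\le U$ is symmetric. ∎

**Remark.** All three cases of Theorem 1 can occur in one solution. In Theorem 3, take $u_0<0$ in a punctured neighbourhood of $0$. Small times lie in $I_-$ by the persistence argument of §3.1, and large times lie in $I_+$. These sets are open and disjoint, so some intermediate time lies in $I_0$.

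## 6. Proofs of Corollary 4 and Proposition 5

We first note an integrability fact. Let a nonnegative weak solution be continuous up to an initial time $\tau$. Then $F(u,\nabla u)\in L^1_{\rm loc}$ and $\nabla u\in L^2_{\rm loc}$ up to $t=\tau$. The first statement follows by testing with a spatial cutoff, since $F\ge0$. The second is Caccioppoli's inequality for the subcaloric function $u$.

**Proof of Corollary 4.** Take $(p,q)=(3,1)$ and $u_0=-v_0$. By Theorem 2(c), $|\nabla u|=u_r$, so $v=-u$ solves the equation in (FL). Theorems 1–3 give (a) and the first assertion of (b).

For the rest, note that $s(\xi\cdot x/r)^3=F(s,\xi)$ whenever $\xi$ is a nonnegative multiple of $x$. In the proof of Lemma 6, the two gradients agree at the maximum point. So Lemma 6 holds for $u_t=\Delta u-uu_r^3$ whenever one of the two functions is radial and nondecreasing. This gives uniqueness in (b).

It also gives (c). For positive $u$, the proof of $u=U+O(r^\gamma)$ in §§3.1–3.2 uses only comparison with radial barriers. All of them are nondecreasing in $r$ when $\delta$ and $\eta_0$ are small. ∎

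**Proof of Proposition 5.**

(a) For $0\le t\le\delta\le R/2$, put $\omega=(R-\delta+t)^2-r^2$. On $\{\omega\ge0\}$ define
$$
\phi=\frac A2+Nt-\frac A4\Big(\frac\omega{R^2}\Big)^\beta\ge\frac A4,
$$
where $N>0$. With constants independent of $\delta$ and $N$,
$$
\mathcal P\phi\ge N-C\omega^{\beta-2}+c\,r^p\omega^{-p(1-\beta)}\qquad\text{in }\{\omega>0\}.
$$
We have $p(1-\beta)=2-\beta+q\beta>2-\beta$, and $r\ge R/4$ when $\omega$ is small. So $\mathcal P\phi\ge0$ for a large $N$ independent of $\delta$.

Fix $t'<\delta$ and $\varepsilon>0$, and consider a positive maximum of $u-\phi-\varepsilon t$ on $\{\omega\ge0,\ 0\le t\le t'\}$. It cannot lie at $t=0$ or on the axis, where $u\le\phi$. It cannot lie on $\{\omega=0,\ t>0\}$, where the inward radial derivative of $u-\phi$ is $+\infty$. The argument of Lemma 6 excludes all other points.

Thus $u\le\phi$ for $t<\delta$. By continuity, $u(\cdot,\delta)\le A/2+N\delta$ in $B_R$. Take $\delta\le A/(4N)$.

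(b) Repeat Steps 1 and 2 of §4 from time $\tau$, with data $u(\cdot,\tau)$ and $\Omega_i=\Omega$. Use truncations that are bounded above and equal the identity on $(-\infty,i]$, and omit the first bound in (8).

The approximations are nonnegative supersolutions of (1), so they lie above $U$ by Lemma 6 in $\dot\Omega$. Their limit $\tilde u$ is classical in $\Omega\times(\tau,\infty)$, attains the initial data, and satisfies $U\le\tilde u\le H$. So it also attains $g$. By the strong maximum principle it is positive, including at $x=0$.

Join $u$ to $\tilde u$ at time $\tau$. By continuity and the integrability fact above, the result is a weak solution.

(c) If $0\le p\le2$ and $u\ge0$ is bounded, then $F(u,\nabla u)\le C(u+|\nabla u|^2)$. Hence $z=e^{Ct}(1-e^{-Cu})$ is supercaloric off the axis.

Take a small closed cylinder around the axis, and let $h$ be the caloric function with the same parabolic boundary values as $z$. Let $\Gamma=r^{2-n}$ if $n\ge3$, and $\Gamma=\log(1/r)$ if $n=2$. The maximum principle gives $z+\varepsilon\Gamma\ge h$ for every $\varepsilon>0$, so $z\ge h$. If $u>0$ off the axis, then $h>0$ inside the cylinder. This contradicts $z(0,t)=0$. ∎
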